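\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\KL}[2]{d_{KL}\left(#1,#2\right)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\spine}{\mathcal{S}}
\newcommand{\cand}{\mathfrak{S}_h}
\newcommand{\s}{\mathbf{s}}
\newcommand{\hS}{\widehat{\mathcal{S}}_h}
\newcommand{\hmu}{\widehat{\mu}_h}
\newcommand{\hnu}{\widehat{\nu}_h}
\newcommand{\hf}{\widehat{f}_h}

\title{A short proof of consistency\\for the estimation of spinal-structured trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a spinal-structured tree, individuals reproduce according to a distribution $\mu$, except along one hidden line of descent, where they follow a distribution $\nu$. Aza\"is and Henry showed that this line and both distributions can be estimated consistently when the growth-rate of the population is below a divergence $\mathfrak{D}$, defined by a constrained optimization problem. We give a short proof of their theorem, for the same estimators and in all growth regimes. It uses the law of large numbers, one union bound, and the convexity of the Kullback-Leibler divergence. The proof works with $\mathfrak{D}$ replaced by a larger quantity, the Kullback-Leibler divergence of $\nu$ from the size-biased version of $\mu$, and we check that this threshold is sharp.
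\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

Let $\mathcal{M}$ be the set of probability distributions on $\{0,\dots,N\}$. For $p,q\in\mathcal{M}$, we write
\[
m(p)=\sum_i i\,p(i),\qquad \B p(i)=\frac{i\,p(i)}{m(p)},\qquad \KL{p}{q}=\sum_i p(i)\log\frac{p(i)}{q(i)},
\]
where the terms with $p(i)=0$ vanish. Take $\mu\in\mathcal{M}$ and a function $f\geq0$, normalized so that $\nu=f\mu$ belongs to $\mathcal{M}$. The spinal-structured tree $T$ grows from a special root, with independent reproductions, under two rules:
\begin{itemize}
\item A normal node has $i$ children with probability $\mu(i)$, and they are all normal.
\item A special node has $i$ children with probability $\nu(i)$. One of them, chosen uniformly, is special, and the others are normal.
\end{itemize}
We keep the standing assumptions of \cite{AH}: the support of $\mu$ is $\{0,\dots,N\}$ and the support of $\nu$ is $\{1,\dots,N\}$. We take $N\geq2$, so that $m(\nu)>1$. (For $N=1$ the tree has no normal node, and the estimator $\hmu^\star$ below is not defined.)

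The special nodes form an infinite line $\spine$, called the spine. Let $T_h$ be the set of nodes of depth less than $h$, and let $\spine_h=\spine\cap T_h$, so that $\#\spine_h=h$. One observes the number of children $c(v)$ of each $v\in T_h$, but not its type. The problem is to estimate $\mu$, $f$, and $\spine_h$.

\subsection{Motivation}

The model, the estimators, and the consistency theorem are due to Aza\"is and Henry \cite{AH}, whose proof is the only one we know of. It treats the case $m(\mu)<1$ by an extinction estimate. For $m(\mu)\geq1$, it bounds the probability that a given branch is preferred to the spine by a joint large deviation estimate for three samples. The resulting rate function is studied with Lagrange multipliers, Farkas' lemma, and continuity theorems for parametric optimization. A further argument, based on generating functions and thinning, shows that the spine is a negligible part of $T_h$. None of these steps is needed here.

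What we keep from \cite{AH} is a first moment bound over branches. Like theirs, it combines the computation behind the many-to-one formula \cite{LPP} with the method of types \cite{Cs}. Setting a union bound over ordinary paths against the typical behavior of a planted path is also a known idea: Arias-Castro, Cand\`es, Helgason, and Zeitouni \cite[Section~3]{ACHZ} use it to detect a path with shifted mean in a binary tree. For graphs hidden in a weighted complete graph, recovery criteria that compare a Kullback-Leibler divergence with a first moment exponent appear in \cite{HL}. These two papers do not consider the present model.

\subsection{Aim of the paper}

We prove the theorem of \cite{AH} from three observations.
\begin{enumerate}
\item There is only one spine, so the law of large numbers controls all its initial segments at once. Large deviations are needed only for the normal part of a branch.
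\item The score of a branch is subadditive. Along the spine it grows linearly, while a normal part adds at most $O(\log h)$. The best branch therefore cannot leave the spine early.
\item The fact that $\#T_h/h\to\infty$ when $m(\mu)\geq1$ follows from counting the normal nodes by their parents.
\end{enumerate}
Section~\ref{s:ugly} recalls the estimators and states the result. Section~\ref{s:ld} contains the union bound, and Section~\ref{s:proof} completes the proof. Section~\ref{s:sharp}, on which the proof does not depend, shows that the threshold cannot be raised.

\section{Ugly Duckling}\label{s:ugly}

\subsection{Estimators}

For a non-empty finite set $A$ of nodes, let
\[
\overline{A}(i)=\frac{\#\{v\in A: c(v)=i\}}{\#A}
\]
be the empirical distribution of the numbers of children in $A$. A \emph{candidate} is the set of the $h$ strict ancestors of a node of depth $h$. The set $\cand$ of candidates contains $\spine_h$. The estimators of \cite{AH} are
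\[
\hmu=\overline{T_h},\qquad
\hS\in\argmax_{\s\in\cand}\KL{\overline{\s}}{\B\hmu},\qquad
\hmu^\star=\overline{T_h\setminus\hS},\qquad
\hf=\frac{\hnu}{\hmu^\star},
\]
where $\hnu$ is the empirical distribution of $\hS$. The candidate $\hS$ is called the Ugly Duckling there. Ties may be broken in any way. The proof will show that all denominators are positive for large $h$.

\subsection{Theoretical results}

\begin{thm}\label{thm:main}
Assume that $\log m(\mu)<\KL{\nu}{\B\mu}$. Then, almost surely, as $h\to\infty$,
\[
\hmu^\star\to\mu,\qquad \hf\to f,\qquad \frac{\#(\spine\cap\hS)}{h}\to1.
\]
\end{thm}

The criterion of \cite{AH} is expressed through the quantity $\mathfrak{D}(p,q)$, defined as the infimum of
\[
\KL{x}{p}+\KL{y}{q}+\delta\,\KL{z}{q}
\]
over all $x,y,z\in\mathcal{M}$ and $\delta\geq0$ such that
\[
\KL{\frac{\delta z+x}{\delta+1}}{p}\geq\KL{\frac{\delta z+y}{\delta+1}}{p}.
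\]

\begin{cor}[the main theorem of \cite{AH}]
The conclusions of Theorem~\ref{thm:main} hold whenever $\log m(\mu)<\mathfrak{D}(\B\mu,\nu)$.
\end{cor}

\begin{proof}
The choice $x=y=z=\nu$ satisfies the constraint, so $\mathfrak{D}(\B\mu,\nu)\leq\KL{\nu}{\B\mu}$.
\end{proof}

\section{On large deviations along normal lineages}\label{s:ld}

For a distribution $x$ on $\{1,\dots,N\}$, set
\[
I(x)=\KL{x}{\B\mu}-\log m(\mu)=\sum_{i=1}^N x(i)\log\frac{x(i)}{i\,\mu(i)}.
\]
The function $I$ is continuous, convex, and bounded below by $-\log m(\mu)$. The hypothesis of Theorem~\ref{thm:main} reads $I(\nu)>0$. Define the \emph{score} of a subset $A$ of a candidate by
\[
\Phi(A)=\#A\cdot I(\overline{A}),\qquad \Phi(\emptyset)=0.
\]
The empirical distribution of a disjoint union is the average of those of its parts, weighted by their sizes. The convexity of $I$ thus gives
\begin{equation}\label{eq:sub}
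\Phi(A\cup A')\leq\Phi(A)+\Phi(A')\qquad\text{if }A\cap A'=\emptyset.
\end{equation}

\begin{lem}\label{lem:normal}
Almost surely, for all large $h$, every $\s\in\cand$ satisfies
\[
\Phi(\s\setminus\spine)\leq(N+2)\log h.
\]
\end{lem}

\begin{proof}
Fix $1\leq n<h$. If a candidate has exactly $n$ normal nodes, these are its last $n$ nodes. The first of them is one of the at most $N$ children of the special node of depth $h-n-1$. Let $w\in\{1,\dots,N\}^n$ be a word with empirical distribution $x$. By independence, the expected number of such candidates whose normal nodes have successively $w_1,\dots,w_n$ children is at most
\[
N\mu(w_1)\cdot w_1\mu(w_2)\cdots w_{n-1}\mu(w_n)\;\leq\; N\prod_{j=1}^n w_j\,\mu(w_j)\;=\;Ne^{-nI(x)}\prod_{j=1}^n x(w_j).
\]
For fixed $x$, the products $\prod_j x(w_j)$ sum to $1$ over all words of length $n$. Summing over those with empirical distribution $x$, we get
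\[
\mathbb{P}\left(\exists\,\s\in\cand:\ \#(\s\setminus\spine)=n,\ \overline{\s\setminus\spine}=x\right)\leq Ne^{-nI(x)}.
\]
The pair $(n,x)$ is determined by the vector $nx\in\{0,\dots,h-1\}^N$, so there are at most $h^N$ pairs. A union bound over those with $nI(x)>(N+2)\log h$ shows that the claim fails at $h$ with probability at most $Nh^{-2}$. The Borel-Cantelli lemma concludes.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{Estimation of $\mu$}

Let $M_h=\#T_h-h$ be the number of normal nodes in $T_h$.

\begin{prop}\label{prop:lln}
Almost surely,
\[
\overline{\spine_h}\to\nu,\qquad \overline{T_h\setminus\spine}\to\mu,\qquad \liminf_{h\to\infty}\frac{M_h}{h}>0.
\]
If $m(\mu)\geq1$, then moreover $M_h/h\to\infty$ and $\hmu\to\mu$ almost surely.
\end{prop}

\begin{proof}
The first limit is the strong law of large numbers. Since $m(\nu)>1$, there are almost surely infinitely many normal nodes. Generate the tree in breadth-first order, giving the $j$-th normal node encountered $\xi_j$ children, where the $\xi_j$ are i.i.d.\ with law $\mu$. Then $\overline{T_h\setminus\spine}$ is the empirical distribution of $\xi_1,\dots,\xi_{M_h}$. As $M_h\to\infty$, the strong law also gives the second limit.

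Counting the normal nodes of $T_{h+1}$ by their parents, we find
\[
M_{h+1}=M_h\,m\big(\overline{T_h\setminus\spine}\big)+h\,\big(m(\overline{\spine_h})-1\big).
\]
Divide by $h$ and take lower limits. The number $\lambda=\liminf M_h/h\in[0,\infty]$ satisfies
\[
\lambda=m(\mu)\,\lambda+m(\nu)-1.
\]
Since $m(\nu)>1$, this forces $\lambda>0$, and $\lambda=\infty$ if $m(\mu)\geq1$. In the latter case,
\[
\hmu=\frac{M_h}{M_h+h}\,\overline{T_h\setminus\spine}+\frac{h}{M_h+h}\,\overline{\spine_h}\longrightarrow\mu.\qedhere
\]
\end{proof}

\subsection{Spine recovery}

The rest of the proof is deterministic. Fix a realization for which the conclusions of Lemma~\ref{lem:normal} and Proposition~\ref{prop:lln} hold, and take $h$ large. Let $n_h=\#(\hS\setminus\spine)$, so that $\hS\cap\spine=\spine_{h-n_h}$. We show that $n_h=o(h)$, which is the third assertion of the theorem.

\medskip\noindent
\textbf{Case 1: $m(\mu)<1$.} Since $I\geq-\log m(\mu)>0$, Lemma~\ref{lem:normal} gives $n_h=O(\log h)$.

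\medskip\noindent
\textbf{Case 2: $m(\mu)\geq1$.} Here $\hmu\to\mu$, so every candidate $\s$ satisfies
\[
\big|\KL{\overline{\s}}{\B\hmu}-\KL{\overline{\s}}{\B\mu}\big|\leq\varepsilon_h:=\max_{1\leq i\leq N}\left|\log\frac{\B\hmu(i)}{\B\mu(i)}\right|\longrightarrow0.
\]
As $\spine_h$ is a candidate and $\overline{\spine_h}\to\nu$, the definition of $\hS$ yields
\begin{equation}\label{eq:lower}
\Phi(\hS)\geq\Phi(\spine_h)-2h\varepsilon_h=h\,I(\nu)+o(h).
\end{equation}
On the other hand, $\Phi(\spine_k)=k\,I(\nu)+o(k)$ implies $\max_{k\leq h}|\Phi(\spine_k)-k\,I(\nu)|=o(h)$. By \eqref{eq:sub} and Lemma~\ref{lem:normal},
\begin{equation}\label{eq:upper}
\Phi(\hS)\leq\Phi(\spine_{h-n_h})+\Phi(\hS\setminus\spine)\leq(h-n_h)\,I(\nu)+o(h).
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} give $n_h\,I(\nu)\leq o(h)$. Since $I(\nu)>0$, we obtain $n_h=o(h)$.

\subsection{Correction of $\mu$ and estimation of $f$}

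The sets $\hS$ and $\spine_h$ differ by an exchange of $n_h$ nodes, and so do their complements in $T_h$. Hence
\begin{equation}\label{eq:swap}
\big\|\hnu-\overline{\spine_h}\big\|_\infty\leq\frac{n_h}{h},\qquad
\big\|\hmu^\star-\overline{T_h\setminus\spine}\big\|_\infty\leq\frac{n_h}{M_h}.
\end{equation}
Both bounds tend to $0$, because $n_h=o(h)$ and $\liminf M_h/h>0$. Proposition~\ref{prop:lln} then gives $\hnu\to\nu$ and $\hmu^\star\to\mu$. As every $\mu(i)$ is positive, $\hf\to\nu/\mu=f$. Theorem~\ref{thm:main} is proved.\qed

\section{On the convergence criterion}\label{s:sharp}

We first note that $\mathfrak{D}(\B\mu,\nu)<\KL{\nu}{\B\mu}$ as soon as $\nu\neq\B\mu$. Indeed, the choice $x=y=(1-t)\nu+t\,\B\mu$, $z=\nu$ satisfies the constraint. Its cost is at most $(1-t)\KL{\nu}{\B\mu}+O(t^2)$ as $t\downarrow0$, by convexity and the bound $\KL{y}{\nu}\leq\sum_{i\geq1}(y(i)-\nu(i))^2/\nu(i)$.

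Next we show that the estimators fail beyond the threshold of Theorem~\ref{thm:main}. We do not treat the case of equality. We use the following special case of Biggins' theorem \cite{Big}, together with the change of measure found in Lyons' proof of it \cite{Ly}.

\begin{thm}[Biggins]\label{thm:big}
Let $P$ be the law of a Galton-Watson tree with birth distribution $\mu\in\mathcal{M}$, where $m(\mu)>1$. Let $g:\{1,\dots,N\}\to(0,\infty)$ satisfy
\[
\sum_{i=1}^N i\,\mu(i)\,g(i)=1\qquad\text{and}\qquad\sum_{i=1}^N i\,\mu(i)\,g(i)\log g(i)<0.
\]
Let $W_h=\sum_{u}\prod_{v}g(c(v))$, where $u$ runs over the nodes of depth $h$ and $v$ over the strict ancestors of $u$. Then $W_h$ converges in $L^1(P)$, and its limit is almost surely positive on the event of survival.
\end{thm}

\begin{prop}
Assume that $\log m(\mu)>\KL{\nu}{\B\mu}$. Then, almost surely, $\hf$ does not converge to $f$ and $\#(\spine\cap\hS)/h$ does not converge to $1$.
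\end{prop}

\begin{proof}
Here $m(\mu)>1$ and $I(\nu)<0$. Let $P_\nu$ be the law of the ordered tree $T$ with its types erased. For $g(i)=f(i)/i$, the two sums in Theorem~\ref{thm:big} equal $1$ and $I(\nu)$. Moreover, $W_h$ is the density of $P_\nu$ with respect to $P$ for the tree cut at depth $h$. To see this, sum over the position $u$ of the special node of depth $h$: each strict ancestor of $u$ with $i$ children contributes $\nu(i)/i$ instead of $\mu(i)$. By Theorem~\ref{thm:big}, $P_\nu$ has the same null sets as $P$ conditioned on survival.

Since $I$ is continuous and strictly convex, there is a distribution $\nu'$ near $\nu$, with the same support, such that $I(\nu)<I(\nu')<0$. The previous paragraph applies to $\nu'$ too, so $P_\nu$ and $P_{\nu'}$ have the same null sets. The proof of \eqref{eq:lower} used only $m(\mu)\geq1$. Applied with $\nu'$, it shows that
\[
\liminf_{h\to\infty}I(\hnu)\geq I(\nu')
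\]
holds $P_{\nu'}$-almost surely, however ties are broken. This event does not involve the types, so it also holds $P_\nu$-almost surely. Therefore $\hnu$ does not converge to $\nu$, and the first bound in \eqref{eq:swap} rules out $n_h=o(h)$. The second bound still gives $\hmu^\star\to\mu$, because $n_h/M_h\leq h/M_h\to0$. Thus $\hf=\hnu/\hmu^\star$ does not converge to $f$.
\end{proof}

\end{document}
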